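\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{\textbf{Remark}}

\newcommand{\R}{\mathscr{R}}
\newcommand{\Rinit}{\mathscr{R}_{\mathrm{init}}}
\newcommand{\Rsim}{\mathscr{R}_{\mathrm{sim}}}
\newcommand{\Bad}{\mathit{Bad}}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\post}{post}
\SetKwProg{Fn}{Function}{}{}
\SetKwProg{Proc}{Procedure}{}{}
\SetKwFor{Forever}{loop}{}{}

\title{A Short Proof for Time- and Space-Efficient Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
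  Consider a transition system with $n$ states and $m$ transitions, and let $p$
  be the number of classes of the coarsest simulation included in a given
  preorder. C\'ec\'e proved in 2017 that this simulation can be computed in time
  $O(pm)$ with $O(p^2\log p+n\log n)$ bits. We give a short, self-contained proof
  of this theorem, in the same input model. Our algorithm keeps a single preorder,
  and its tables record facts about a growing set of representative states, so
  that they survive the division of a block. Its correctness rests on two short
  lemmas. Its running time rests on the fact that three sets attached to each
  representative can only shrink.
\end{abstract}

\section{Introduction}

A state simulates another when it can answer each of its moves and go on doing
so from the states reached \cite{Mil71}. Merging the states that simulate each
other is a standard way to shrink a system before verifying it. The number $p$ of
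classes may be far smaller than the number $n$ of states. One therefore wants
algorithms whose time and memory depend, as far as possible, on $p$.

\subsection{State of the Art}

Henzinger, Henzinger and Kopke \cite{HHK95} and Bloom and Paige \cite{BP95}
compute the coarsest simulation in time $O(nm)$, where $m$ is the number of
transitions, with space at least quadratic in $n$. Bustan and Grumberg
\cite{BG03} saved space by working on blocks of states. Along the same line, the
algorithm of Gentilini, Piazza and Policriti \cite{GPP03}, corrected in
\cite{GP08}, takes time $O(p^2m)$ and $O(p^2\log p+n\log n)$ bits. Ranzato and
Tapparo \cite{RT10} reached time $O(pm)$, with $O(pn\log n)$ bits. Ranzato
\cite{Ran14} then obtained the space bound of \cite{GPP03} in time
$O(pm\log n)$. Finally, C\'ec\'e \cite{Cec17} removed the logarithm:

\begin{quote}
  \emph{The coarsest simulation included in a given preorder can be computed in
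  time $O(pm)$ and bit space $O(p^2\log p+n\log n)$.}
\end{quote}

We know of no other proof of this result. C\'ec\'e's proof develops a theory of
stability of one preorder with respect to another. The algorithm stores two
generations of blocks, performs two kinds of splits, and repairs its counters
after each split. It has eight routines, with separate analyses.

\subsection{Our Contributions}

We reprove the result with three short routines (Algorithm~\ref{alg}). The proof
occupies Sections~\ref{sec:theory} and~\ref{sec:algo} and uses no earlier
theorem. The simplification comes from four choices.

\begin{enumerate}
\item The two halves of a split block are ordered at once. There is then only
  one preorder and one partition. Relative stability, the second generation of
  blocks and the preprocessing of the initial preorder all disappear.
\item The pending work is a set of pairs of \emph{states}, and the counters count
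  \emph{states}. Neither depends on the partition, so dividing a block calls for
  no repair of the existing entries.
\item There is one test for splitting, and after a split we simply test every
  block again.
\item All the work caused by removing pairs from the preorder is paid for by one
  charging argument.
\end{enumerate}

Several ingredients are borrowed. The counters go back to \cite{PT87,HHK95}.
Alternating splits with simultaneous removals of pairs is the scheme of
\cite{Ran14}. The choice of a maximal block in the proof of
Lemma~\ref{lem:critical} is also taken from there, and is related to the
``little brothers'' of \cite{BG03}. Keeping counters for only one representative
per block is the decisive idea of \cite{Cec17}, and our test merges the two
splitting conditions of that paper. C\'ec\'e also mentions counting states, as a
variant using $O(p^2\log n)$ bits for the counters; we observe that this stays
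within the bound. What is new is the way these ideas are combined, and the
resulting proof.

\section{Preliminaries}

Fix a finite transition system $(Q,\to)$, with $n=|Q|$ and $m=|{\to}|$. We write
$\post(q)$ for the set of successors of a state $q$, and $\pre(X)$ for the set of
states with a successor in $X\subseteq Q$. For a relation $\R$ over $Q$, the set
$\R(X)$ consists of the states $q'$ with $q\mathrel{\R}q'$ for some $q\in X$. We
omit the braces of singletons. A set $X$ \emph{splits} a set $E$ if $E\cap X$ and
$E\setminus X$ are both nonempty.

The \emph{blocks} of a preorder $\R$ are the classes of $\R\cap\R^{-1}$, and
$[q]$ is the block of $q$. The preorder induces a partial order on its blocks.
The blocks and the matrix of this order form the \emph{partition-relation pair}
of $\R$. We write $\R^+(q)=\R(q)\setminus[q]$ for the union of the blocks
strictly above $[q]$. A set $U$ is \emph{upward closed} if $\R(U)\subseteq U$.
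Both $\R(q)$ and $\R^+(q)$ are upward closed.

For any relation $\R$, let
\[
  F(\R)=\{(c,d)\in Q\times Q \mid d\in\pre(\R(t))
          \text{ for every } t\in\post(c)\}.
\]
Directly from this definition, $F$ is monotone and maps preorders to preorders.
A relation $\R$ is a \emph{simulation} if $\R\subseteq F(\R)$. Given a preorder
$\Rinit$, the simulations included in $\Rinit$ contain the identity among them
and are closed under union and composition. So there is a coarsest one, $\Rsim$,
and it is a preorder. We denote by $p$ the number of its blocks.

We use a random access machine with words of $\Theta(\log n)$ bits. The preorders
$\Rinit$ and $\Rsim$ are given and returned as partition-relation pairs. As in
\cite{Cec17}, the transitions are read-only input that is not counted in the
space, and only the predecessor lists $\pre(t)$ are available. Listing the
transitions that enter a set $X$ thus takes time proportional to its
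\emph{weight}
\[
  \|X\|=\sum_{t\in X}\bigl(1+|\pre(t)|\bigr).
\]
A \emph{scan} lists all the transitions, in time $O(\|Q\|)=O(n+m)$.

\section{Key Ideas}

Starting from $\Rinit$ and repeating $\R:=\R\cap F(\R)$ leads to $\Rsim$. To
follow $F(\R)$ while $\R$ shrinks, it suffices to know, for all states $d$ and
$b$, how many successors of $d$ lie in $\R(b)$. We keep these numbers only when
$d$ and $b$ are representatives of blocks.

This is enough as long as $F(\R)$ does not distinguish any state from its
representative. A local test, which reads only the transitions entering one
block, tells us when to intervene. We then split a block and gain a
representative. Since this happens fewer than $p$ times, each split can afford
a few scans of the whole system. In particular, we can compute everything about
the new representative from scratch.

\section{Underlying Theory}
\label{sec:theory}

We first describe the two ways in which the algorithm shrinks its preorder.

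\begin{definition}
  A preorder $\R$ is \emph{safe} if $\Rsim\subseteq\R\subseteq\Rinit$.
\end{definition}

A safe preorder has at most $p$ blocks. If it is a simulation, it equals $\Rsim$.

\begin{lemma}
  \label{lem:moves}
  Let $\R$ be a safe preorder.
  \begin{enumerate}
  \item The relation $\R\cap F(\R)$ is a safe preorder.
  \item Let $U$ be upward closed and suppose that $X=\pre(U)$ splits a block $E$.
    Removing $(E\cap X)\times(E\setminus X)$ from $\R$ gives a safe preorder. Its
    blocks are $E\cap X$, $E\setminus X$ and the other blocks of $\R$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  1. It is an intersection of preorders, and
  $\Rsim\subseteq F(\Rsim)\subseteq F(\R)$.

  2. In the partial order on blocks, the removal replaces the point $E$ by a
  chain of two points. The result is therefore a preorder with the stated blocks.
  Suppose that $c\in X$ and $c\mathrel{\Rsim}d$. Then $c\to t$ for some $t\in U$,
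  so $d$ has a successor in $\Rsim(t)\subseteq\R(t)\subseteq U$, and $d\in X$.
  Hence no pair of $\Rsim$ is removed.
\end{proof}

Now choose one \emph{representative} in each block. Let $S$ be the set of
representatives, and let $\bar q$ be the representative of $[q]$. The next
definition tells us which of the two moves to make.

\begin{definition}
  A pair $(e,b)\in S\times S$ is \emph{critical} if $\pre([b])$ splits $[e]$ and
  $e\notin\pre(\R^+(b))$. A pair $(c,d)\in S\times S$ is \emph{bad} if it belongs
  to $\R\setminus F(\R)$.
\end{definition}

\begin{lemma}
  \label{lem:critical}
  Let $\R$ be a preorder.
  \begin{enumerate}
  \item If $(e,b)$ is critical, then $\pre(\R^+(b))$ splits $[e]$ if it meets
    $[e]$, and otherwise $\pre(\R(b))$ splits $[e]$.
  \item If no pair is critical, then $\R\cap F(\R)$ has the same blocks as $\R$,
    and it is obtained from $\R$ by removing $[c]\times[d]$ for every bad pair
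    $(c,d)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $\R(b)=[b]\cup\R^+(b)$, we have
  \begin{equation}
    \label{eq:trace}
    [e]\cap\pre(\R^+(b))=\emptyset\quad\Longrightarrow\quad
    [e]\cap\pre(\R(b))=[e]\cap\pre([b]).
  \end{equation}

  1. The set $\pre(\R^+(b))$ does not contain $e$, so it splits $[e]$ if it meets
  $[e]$. Otherwise, apply \eqref{eq:trace}.

  2. Suppose that a block $[e]$ is split by some $\pre(\R(b))$, with $e,b\in S$,
  and take $[b]$ maximal with this property. For $b'\in\R^+(b)$, the set
  $\pre(\R(b'))$ does not split $[e]$, by maximality. It does not contain $[e]$
  either, being a subset of $\pre(\R(b))$. So it misses $[e]$. The union of these
  sets is $\pre(\R^+(b))$, so \eqref{eq:trace} shows that $(e,b)$ is critical, a
  contradiction.

  Thus no set $\pre(\R(t))$ splits a block. If $q$ and $q'$ share a block and
  $q\to t$, then $q\in\pre(\R(t))$, and hence $q'\in\pre(\R(t))$. So $F(\R)$
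  relates any two states of a block. As $F(\R)$ is transitive, it contains a pair
  $(c,d)$ if and only if it contains $(\bar c,\bar d)$. Both claims follow.
\end{proof}

\section{The Algorithm}
\label{sec:algo}

The algorithm splits a block while some pair is critical, and otherwise removes
all the bad pairs.

\subsection{Counters and Correctness}

We store a partition of $Q$, a set $S$ of representatives of its blocks, and a
relation $\R$ that is a union of products of blocks. From now on, $[q]$ and
$\bar q$ refer to the stored partition. The notions of critical and bad pair then
make sense even in the middle of a step, when $\R$ need not be a preorder. We also
store counters $N$ and two sets $\Bad$ and $W$, with these invariants:
\begin{itemize}
\item[(I1)] $N(d,b)=|\post(d)\cap\R(b)|$ for all $d,b\in S$;
\item[(I2)] $\Bad$ is the set of bad pairs;
\item[(I3)] if $(e,b)$ is critical, then $b\in W$.
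\end{itemize}
Since $\R(t)=\R(\bar t)$, invariant (I1) gives, for $c,d\in S$,
\begin{equation}
  \label{eq:bad}
  (c,d)\notin F(\R)\iff N(d,\bar t)=0\text{ for some }t\in\post(c).
\end{equation}

\begin{algorithm}[t]
  \caption{The coarsest simulation included in $\Rinit$}
  \label{alg}
  \DontPrintSemicolon
  \Fn{\textup{\texttt{Sim}}}{
    $\R:=\Rinit$; choose representatives $S$ of its blocks;
    compute $N$ and $\Bad$; $W:=S$\nllabel{l:init}\;
    \Forever{}{
      \uIf{$W\neq\emptyset$}{
        remove some $b$ from $W$\;
        \lIf{some pair $(e,b)$ is critical\nllabel{l:test}}{\texttt{Split}$(e,b)$}
      }
      \uElseIf{$\Bad\neq\emptyset$}{
        $L:={}$a copy of $\Bad$\;
        \lForEach{$(c,d)\in L$\nllabel{l:batch}}{\texttt{Delete}$(c,d)$}
      }
      \lElse{\Return the partition and $\R$}
    }
  }
  \BlankLine
  \Proc{\textup{\texttt{Split}}$(e,b)$}{
    $X:=\pre(\R^+(b))$\;
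    \lIf{$X\cap[e]=\emptyset$}{$X:=\pre(\R(b))$}
    divide $[e]$ into $[e]\cap X$ and $[e]\setminus X$, leaving $\R$ unchanged
    as a relation on states\nllabel{l:divide}\;
    add to $S$ a state $f$ of the half that does not contain $e$\;
    compute the entries of $N$ and $\Bad$ that involve $f$;
    $W:=S$\nllabel{l:new}\;
    \leIf{$e\in X$}{\texttt{Delete}$(e,f)$}{\texttt{Delete}$(f,e)$}
  }
  \BlankLine
  \Proc{\textup{\texttt{Delete}}$(c,d)$}{
    remove $[c]\times[d]$ from $\R$ and $(c,d)$ from $\Bad$; add $c$ to $W$\;
    \ForEach{transition $x\to t$ with $t\in[d]$ and $x\in S$\nllabel{l:outer}}{
      $N(x,c):=N(x,c)-1$\;
      \If{$N(x,c)=0$}{
        \ForEach{transition $y\to u$ with $u\in[c]$ and $y\in S$\nllabel{l:inner}}{
          \lIf{$y\mathrel{\R}x$}{add $(y,x)$ to $\Bad$}
        }
      }
    }
  }
\end{algorithm}

\begin{theorem}
  \label{th:correct}
  Algorithm~\ref{alg} terminates and returns the partition-relation pair of
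  $\Rsim$. The set $S$ only grows, and its final size is $p$.
\end{theorem}

\begin{proof}
  Consider first a call \texttt{Delete}$(c,d)$ with $c\mathrel{\R}d$. It changes
  $\R(u)$ only for $u\in[c]$, by removing $[d]$. So the decrements restore (I1),
  and adding $c$ to $W$ restores (I3). Since $F(\R)$ can only shrink, the bad
  pairs other than $(c,d)$ remain bad. By \eqref{eq:bad}, a pair $(y,x)$ of $\R$
  can become bad only if $y$ has a successor in $[c]$ and $N(x,c)$ falls to zero,
  and every such pair is bad. This gives (I2).

  We now show that, at the start of each iteration of the main loop, (I1)--(I3)
  hold, $\R$ is a safe preorder, and the stored blocks are its blocks. This is
  true initially, and a test that finds no critical pair preserves it.

  In \texttt{Split}, the set $X$ splits $[e]$ by Lemma~\ref{lem:critical}(1).
  Line~\ref{l:divide} does not change $\R$, and (I1) and (I2) do not mention the
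  partition, so they still hold for the old representatives. After
  line~\ref{l:new}, all three invariants hold. The call to \texttt{Delete}
  preserves them and performs the move of Lemma~\ref{lem:moves}(2).

  When line~\ref{l:batch} is reached, $W$ is empty, so no pair is critical. By
  Lemma~\ref{lem:critical}(2), this line replaces $\R$ by $\R\cap F(\R)$, which
  has the same blocks and is safe by Lemma~\ref{lem:moves}(1). Each call removes
  a different product of blocks from $\R$, and so preserves (I1)--(I3).

  Each iteration but the last either shrinks $\R$, or shrinks $W$ and leaves $\R$
  unchanged. So the algorithm stops. At that point no pair is critical or bad,
  and Lemma~\ref{lem:critical}(2) gives $\R\subseteq F(\R)$. Being safe, $\R$
  equals $\Rsim$. No representative is ever discarded, and at the end there is
  one in each of the $p$ blocks.
\end{proof}

\subsection{Data Structures and Space Complexity}

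Each state stores its representative, and each representative stores the list
and the number of the states of its block. A constant number of further arrays of
length $n$ hold $W$, marks and temporary lists.

Representatives are numbered in order of appearance, and $\R$ and $N$ are tables
indexed by $S\times S$. The set $\Bad$ is an array of pairs together with a table
of their positions. Membership, insertion and removal (by swapping with the last
pair) then take constant time, and copying takes time $O(|\Bad|)$. We double the
side of the tables whenever $S$ outgrows them, at a total cost of
$O(p^2)\subseteq O(pn)$.

\begin{theorem}
  \label{th:space}
  Algorithm~\ref{alg} uses $O(p^2\log p+n\log n)$ bits.
\end{theorem}

\begin{proof}
  It uses $O(p^2+n)$ words, that is, $O(p^2\log n+n\log n)$ bits. If $p^2\le n$,
  then $p^2\log n\le n\log n$. Otherwise $p^2\log n\le 2p^2\log p$.
\end{proof}

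\subsection{Procedures and Time Complexity}

\paragraph{New representatives.}
In \texttt{Split}, at most two scans find $X$. Dividing the block takes time
$O(n)$, including copying the row and column of $e$ in the table of $\R$ to those
of $f$. One more scan lists $\post(f)$ and computes the counters $N(\cdot,f)$.
The counters $N(f,\cdot)$ are obtained by comparing every successor of $f$ with
every representative. Then \eqref{eq:bad} gives the bad pairs $(\cdot,f)$ in one
scan, and the bad pairs $(f,\cdot)$ in $|S|\cdot|\post(f)|$ lookups. Apart from
its call to \texttt{Delete}, the procedure therefore takes time
\[
  O\bigl(n+m+p\,|\post(f)|\bigr).
\]
Line~\ref{l:init} does the same computations for each initial representative $f$,
first for all the counters and then for the bad pairs. Each of the $p$
representatives is introduced once, and $\sum_f|\post(f)|\le m$. The total is
$O(p(n+m))$.

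\paragraph{Tests.}
The test at line~\ref{l:test} takes time $O(\|[b]\|)$. We list the transitions
entering $[b]$ and mark their sources. For each block $[e]$ that contains a
source, this yields
\[
  \alpha=|[e]\cap\pre([b])|\qquad\text{and}\qquad\beta=|\post(e)\cap[b]|.
\]
The pair $(e,b)$ is critical if and only if $\alpha<|[e]|$ and $N(e,b)=\beta$.
The other blocks are not split by $\pre([b])$. A second pass erases the marks.

Blocks only shrink, so we may pay for this test when $b$ is put in $W$. An
assignment $W:=S$ then costs $O(\sum_{b\in S}\|[b]\|)=O(n+m)$, and there are at
most $p$ of them. The remaining tests are paid for by \texttt{Delete}.

\paragraph{Deletions.}
To each state $s$ of the final set $S$, attach the three sets
\[
  \R(s),\qquad \R^{-1}(s),\qquad \R^{-1}(\post(s)).
\]
They only shrink during the run, because $\R$ does. Hence these $3p$ sets lose a
total weight of at most $3p(n+m)$. Each part of a call \texttt{Delete}$(c,d)$ is
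paid for by such a loss:
\begin{itemize}
\item the loop at line~\ref{l:outer}, without its inner loop, costs $O(\|[d]\|)$,
  and $[d]$ leaves $\R(c)$;
\item the future test of $c$ costs $O(\|[c]\|)$, and $[c]$ leaves $\R^{-1}(d)$;
\item the loop at line~\ref{l:inner} runs at most once for each $x$ and costs
  $O(\|[c]\|)$. As $N(x,c)$ has just fallen to zero, $[c]$ leaves
  $\R^{-1}(\post(x))$.
\end{itemize}
The rest of the call, and the copying of $(c,d)$ into $L$, take constant time.
Adding the three totals proves the following.

\begin{theorem}
  \label{th:time}
  Algorithm~\ref{alg} runs in time $O(p(n+m))$.
\end{theorem}

The bound $O(pm)$ is stated under the usual convention $n=O(m)$, which holds as
soon as every state lies on a transition. Theorems~\ref{th:correct},
\ref{th:space} and~\ref{th:time} thus establish C\'ec\'e's result.

\begin{remark}
  Without this convention, the time can be made $O(n+p^2+pm)$, where the first
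  two terms are the size of the output. Indeed, isolated states in the same block
  of $\Rinit$ simulate each other, and they have no influence on how the other
  states are related. Keep one of them per initial block, and put the others back
  at the end. At most $2m+p$ states remain, and Theorem~\ref{th:time} applies.
\end{remark}

\section{Improvements and Future Work}

We have spent a few full scans on each split in exchange for a short proof. An
implementation could save some of this work, for instance by using successor
lists when they are available. C\'ec\'e \cite{Cec17} asks whether time
$O(m\log n+p\,m')$ is possible with $O(p^2\log p+m\log n)$ bits, where $m'$ is
the number of transitions between the blocks of $\Rsim$. We do not answer this
question: it would require, at the least, doing without these scans.

\end{document}
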